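# Removing the largest particle: a short proof of the Fournier–Laurençot theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournier and Laurençot showed that a Marcus–Lushnikov process with a strongly gelling kernel and a cut-off converges to Smoluchowski's or Flory's equation, depending on the cut-off. They also showed that, without cut-off, one giant particle carries all the lost mass. We give a short, self-contained proof based on one observation: once the largest active particle is removed, the remaining active particles lose no mass in the limit. Two appendices, not used in the proof, show that the mass is continuous at the gelation time and that one hypothesis of the theorem must be read locally uniformly.

## 1. The theorem

Let $K$ be continuous and symmetric on $(0,\infty)^2$. Assume that, for some $\alpha\in(0,1]$ and $0<c<C$,
$$c\,(x^\alpha y+xy^\alpha)\le K(x,y)\le C\,(x^\alpha y+xy^\alpha).\tag{A}$$
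The statements about Flory's equation also use
$$K(x,y)/y\to l(x)\quad\text{as }y\to\infty,\ \text{locally uniformly in }x\in(0,\infty).\tag{U}$$

Start with $n$ particles of masses $x^n_i>0$ and total mass $m=m_n$. Fix cut-offs $a_n\to\infty$, and call a particle *active* if its mass is at most $a_n$. Each pair of active particles, of masses $x$ and $y$, merges at rate $K(x,y)/m$. Let $M^n_1(t)\ge M^n_2(t)\ge\cdots$ be the masses at time $t$, and put $\mu^n_t=m^{-1}\sum_i\delta_{M^n_i(t)}$. As in [FL], assume that there is a finite measure $\mu_0$ on $(0,\infty)$ with $\langle\mu_0,x\rangle=1$ such that
$$\langle\mu^n_0,\phi\rangle\to\langle\mu_0,\phi\rangle\ \text{ for all }\phi\in C_b([0,\infty)),\qquad \lim_{\varepsilon\to0}\sup_n\mu^n_0((0,\varepsilon])=0.\tag{I}$$

For a family $(\mu_t)$ of finite measures on $(0,\infty)$, set
$$g(t)=1-\langle\mu_t,x\rangle,\qquad T_{gel}=\inf\{t\ge0:g(t)>0\}.$$
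Write $\Delta\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y)$. The family solves *Flory's equation* if $\langle\mu_t,1\rangle$ and $\langle\mu_t,x\rangle$ are nonincreasing and, for all $\phi\in C_c([0,\infty))$,
$$\langle\mu_t-\mu_0,\phi\rangle=\int_0^t\Big[\tfrac12\langle\mu_s\otimes\mu_s,K\Delta\phi\rangle-g(s)\langle\mu_s,l\phi\rangle\Big]ds.\tag{F}$$
*Smoluchowski's equation* (S) is the same without the last term.

Let $\mu$ be the limit in law of $\mu^n$ along a subsequence, still indexed by $n$, in the Skorokhod space associated with the vague topology. As in [FL], we use Skorokhod's representation to make this convergence almost sure.

**Theorem** ([FL, Theorem 2.5]). *Assume (A) and (I). Then $t\mapsto\mu_t$ is a.s. continuous, and the following hold.*

**1.** *Suppose $a_n=m_n$.*

*(i) Under (U), $\mu$ a.s. solves (F).*

*(ii) With $L=2/(c\alpha)$, for all $\eta,\beta>0$,*
$$\lim_n\mathbb E\sup_{t\ge T_{gel}+\eta}\Big|\frac{M^n_1(t)}{m_n}-g(t)\Big|=0,\tag{a}$$
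$$\lim_{b\to\infty}\limsup_n\mathbb P\Big[\int_{T_{gel}}^\infty\frac1{m_n}\sum_{i\ge2}M^n_i(s)\mathbf 1_{\{M^n_i(s)\ge b\}}\,ds\ge\beta\Big]=0,\tag{b}$$
$$\lim_n\mathbb E\sup_{0\le t\le T_{gel}-\eta}\frac{M^n_1(t)}{m_n}=0\qquad(\sup\emptyset=0),\tag{c}$$
$$\limsup_n\mathbb E\int_0^{T_{gel}}\langle\mu^n_s,x\mathbf 1_{\{x\ge b\}}\rangle^2\,ds\le Lb^{-\alpha}\quad\text{for all }b>0.\tag{d}$$

**2.** *If $a_n/m_n\to0$, then $\mu$ a.s. solves (S).*

**3.** *If $a_n/m_n\to\gamma\in(0,1)$ and (U) holds, then $\mu$ a.s. solves (F) on $[0,T_1)$, where $T_1=\inf\{t>0:g(t)\ge\gamma\}$.*

**On hypothesis (U).** In [FL] the limit $K(x,y)/y\to l(x)$, with $l$ continuous, is assumed throughout, and uniformity in $x$ is not mentioned. If the limit is only pointwise, Points 1(i) and 3 are false: Appendix B gives a counterexample. We therefore read it locally uniformly, as in [AIM]. Uniformity is automatic if $K$ is homogeneous, or nondecreasing in each variable. For integer masses our proof needs only the pointwise limit. Points 1(ii) and 2 are proved here without assuming any limit.

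### Previous work

Convergence to Flory's equation was proved by Norris [N] in a special case, and [FL] take Point 1(i) from Fournier and Giet [FG]. Rezakhanlou [R, Remark 1.3] indicates a more direct argument for integer masses. Andreis, Iyer and Magnanini [AIM] extend the result to general cluster spaces. Aldous [Al] studied the giant particle for special kernels, and Merle and Normand [MN] studied the cut-off model for $K=xy$.

For Points 1(ii), 2 and 3 in this generality, the only proof I know is that of [FL]. It obtains the giant particle indirectly:

- It shows that the mass in (F) strictly decreases after gelation, and deduces that solutions of (S) and (F) must separate.
- It couples the process with a cut-off process. Two arguments by contradiction, using Points 1(i) and 2, then produce a macroscopic particle.
- Only then does it prove that this particle is unique and find its size.

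Point 3 needs a second coupling and a proof that certain hitting times converge.

### What is new

We use the concave test function of [FL, Lemma 4.3], and prove the resulting estimate below. The new observation is that this estimate controls all large active particles but one, *whether or not a giant exists* (the term $X_b^2$ in (5)). Conservation of mass then gives the existence, uniqueness and size of the giant at once. All three limit equations come from one decomposition of the drift.

The proof needs no coupling, no comparison of (S) with (F), no strict monotonicity, no convergence of hitting times, and no result from [FG]. The proof of 1(ii) does not use Flory's equation. Its last step, from pointwise to uniform convergence by way of the moment of order $1+\alpha$, follows [FL].

We also obtain a quantitative form (11) of (b). Appendix A proves that the mass is continuous at $T_{gel}$, which [FL] record as an open problem.

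## 2. Preliminaries

By (A),
$$c\,x^\alpha y\le K(x,y)\le2C\,x^\alpha y\quad\text{for }x\le y,\tag{1}$$
so $K(x,y)\le2C(1+x)(1+y)$ for all $x,y$. By (I), $\kappa:=\sup_n n/m_n<\infty$, and hence $m_n\to\infty$.

**Weak convergence.** A merger never increases the number of particles with mass in $(0,\varepsilon)$. So every $\mu^n_t$ lies in the set
$$\mathcal K=\big\{\nu:\ \langle\nu,1\rangle\le\kappa,\ \ \langle\nu,x\rangle\le1,\ \ \nu((0,\varepsilon))\le\sup_n\mu_0^n((0,\varepsilon))\ \text{for all }\varepsilon>0\big\}.$$
By Prokhorov's theorem $\mathcal K$ is compact for the weak topology, defined by $C_b((0,\infty))$. The weak and vague topologies therefore agree on it. The jumps of $\mu^n$ have total variation at most $3/m\to0$. Hence, almost surely, $\mu$ is continuous and
$$\mu^n_t\to\mu_t\quad\text{weakly, for every }t.\tag{2}$$

**Truncated mass.** Let $\phi_b(x)=\min\{x,(2b-x)_+\}$. This function is 1-Lipschitz, equals $x$ on $(0,b]$, and increases to $x$ as $b\to\infty$. It is subadditive because $\phi_b(x)/x$ is nonincreasing. Thus $\langle\mu^n_t,1\rangle$ and $\langle\mu^n_t,\phi_b\rangle$ are nonincreasing in $t$. By (2), so are $\langle\mu_t,1\rangle$ and $\langle\mu_t,x\rangle$.

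Also, $(M^n_1(t)-b)/m\le\langle\mu^n_t,x-\phi_b\rangle=1-\langle\mu^n_t,\phi_b\rangle$. Letting $n\to\infty$ and then $b\to\infty$ gives, almost surely,
$$\limsup_n M^n_1(t)/m\le g(t)\quad\text{for every }t.\tag{3}$$

**The drift.** Each $\mu^n$ is a finite Markov chain. If $y_1\ge y_2\ge\cdots$ are the active masses at time $s$, the drift of $\langle\mu^n_s,\phi\rangle$ is
$$Q^n_s(\phi)=m^{-2}\sum_{i<j}(K\Delta\phi)(y_i,y_j).$$
Let $\phi$ be bounded and continuous. The total jump rate is at most $C(1+\kappa)^2m$, and the jumps of $\langle\mu^n,\phi\rangle$ are at most $3\|\phi\|_\infty/m$. So $Q^n_s(\phi)$ is uniformly bounded, and the martingale $\langle\mu^n_t-\mu^n_0,\phi\rangle-\int_0^tQ^n_s(\phi)\,ds$ has variance $O(t/m)$. Consequently
$$\int_0^tQ^n_s(\phi)\,ds\to\langle\mu_t-\mu_0,\phi\rangle\quad\text{in probability.}\tag{4}$$
These bounds, Doob's inequality and the compactness of $\mathcal K$ also give tightness, so limits $\mu$ exist.

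## 3. Removing the largest active particle

Let $Y=y_1$ be the largest active mass at time $s$, with $Y=0$ if there is none. Put
$$p^n(s)=\frac Ym,\qquad\nu^n_s=\frac1m\sum_{i\ge2}\delta_{y_i},\qquad X^n_b(s)=\langle\nu^n_s,x\mathbf 1_{\{x\ge b\}}\rangle.$$
We often omit $n$ and $s$. There are at most $m/a_n$ inactive particles, so $\langle\mu^n_s-\nu^n_s,1\rangle\le1/m+1/a_n$. Thus $\nu^n_s\to\mu_s$ weakly. The next lemma says that the first moments converge too.

**Lemma.** *For all $n$ and all $b>0$,*
$$\mathbb E\int_0^\infty(pX_b+X_b^2)\,ds\le Lb^{-\alpha}.\tag{5}$$
*Consequently $\langle\nu^n_s,x\rangle\to\langle\mu_s,x\rangle$ in $L^2(\Omega\times[0,T])$ for every $T$.*

*Proof.* The function $f(x)=\min\{x,b^\alpha x^{1-\alpha}\}$ is concave and nonnegative, so $\Delta f\le0$. For $b\le x\le y$, concavity gives
$$f(x+y)-f(y)\le xf'(x+)=(1-\alpha)f(x).$$
Hence $-\Delta f(x,y)\ge\alpha b^\alpha x^{1-\alpha}$, and by (1), $-K\Delta f\ge c\alpha b^\alpha xy$.

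Suppose $X_b>0$. The active particles of mass at least $b$ carry a fraction $p+X_b$ of the total mass. If any one of them is removed, the rest still carry at least $X_b$. Therefore
$$-Q^n_s(f)\ \ge\ \frac{c\alpha b^\alpha}{2m^2}\sum_{i\ne j:\ y_i,y_j\ge b}y_iy_j\ \ge\ \frac{b^\alpha}L\,(p+X_b)X_b.$$
This also holds if $X_b=0$. Since $-\mathbb E\int_0^tQ^n_s(f)\,ds\le\langle\mu^n_0,f\rangle\le1$ for all $t$, we get (5).

Next, $0\le\langle\nu^n_s,x-\phi_b\rangle\le X_b$, and $\langle\nu^n_s,\phi_b\rangle\to\langle\mu_s,\phi_b\rangle$ boundedly. So, in the norm of $L^2(\Omega\times[0,T])$,
$$\limsup_n\|\langle\nu^n-\mu,x\rangle\|\le(Lb^{-\alpha})^{1/2}+\|\langle\mu,x-\phi_b\rangle\|.$$
The right side tends to $0$ as $b\to\infty$. ∎

We record two consequences.

**Gelation occurs.** By (5) and Fatou's lemma,
$$\mathbb E\int_0^\infty\langle\mu_s,x\mathbf 1_{\{x>b\}}\rangle^2\,ds\le Lb^{-\alpha}.\tag{6}$$
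The integrand is at least $(1-g(s)-\kappa b)_+^2$. Taking first $b=1/(2\kappa)$, and then $b$ arbitrarily small, gives
$$\mathbb E\,T_{gel}<\infty,\qquad\lim_{t\to\infty}g(t)=1\ \text{ a.s.}\tag{7}$$

**The largest particle carries the lost mass.** Pass to a subsequence along which $\langle\nu^n_s,x\rangle\to\langle\mu_s,x\rangle$ for a.e. $(\omega,s)$, and call such points *good* if (2) also holds at $\omega$. This loses nothing, because every subsequence has a further subsequence of this kind. At a good point,
$$\text{if all particles are active for large }n,\text{ then}\quad p^n(s)=1-\langle\nu^n_s,x\rangle\to g(s).\tag{8}$$
In Point 1 all particles are always active. In Point 3, if $0<s<T_1$, then (3) gives $\limsup_nM^n_1(s)/m<\gamma=\lim_n a_n/m$. So (8) applies in both cases.

## 4. The limit equations: Points 1(i), 2 and 3

Fix $\phi\in C_c([0,\infty))$ and a good point. Separate the pairs that contain the largest active particle:
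$$Q^n_s(\phi)=\tfrac12\langle\nu^n_s\otimes\nu^n_s,K\Delta\phi\rangle-\tfrac1{2m}\langle\nu^n_s,(K\Delta\phi)(x,x)\rangle+I_n,\qquad I_n=\tfrac1m\langle\nu^n_s,(K\Delta\phi)(x,Y)\rangle.\tag{9}$$

The measures $(1+x)\nu^n_s$ converge vaguely to $(1+x)\mu_s$, and their total masses converge, so they converge weakly. The function $K\Delta\phi/((1+x)(1+y))$ is bounded and continuous. Hence the first term of (9) tends to $\frac12\langle\mu_s\otimes\mu_s,K\Delta\phi\rangle$. The second term is $O(1/m)$, since $(K\Delta\phi)(x,x)$ is bounded. For $I_n$ there are two cases.

- **$p^n(s)\to0$.** Then $I_n=O((1+Y)/m)\to0$. This covers Point 2, where $p^n\le a_n/m$. By (8) it also covers Points 1(i) and 3 when $g(s)=0$.

- **$p^n(s)\to g(s)>0$.** By (8) this is the remaining case of Points 1(i) and 3. Here $Y\to\infty$, so for large $n$ we have $\Delta\phi(x,Y)=-\phi(x)$ and
$$I_n=-p^n(s)\,\big\langle\nu^n_s,\ \phi(x)K(x,Y)/Y\big\rangle.\tag{10}$$
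The integrands are uniformly bounded by (1), and they converge locally uniformly to $l\phi$ by (U). Hence $I_n\to-g(s)\langle\mu_s,l\phi\rangle$. This is the only use of (U).

By bounded convergence and (4), the required equation holds a.s. for each fixed $t$ and $\phi$ (on the event $\{t<T_1\}$ in Point 3). Both sides are continuous in $t$, and in $\phi$ for the supremum norm. By separability the equation holds a.s. for all such $t$ and $\phi$ at once. ∎

## 5. The largest particle: Point 1(ii)

Now all particles are active. So $p=M^n_1/m$ is nondecreasing in time, and $X_b$ is the integrand in (b).

**Proof of (c).** The supremum is $p^n(T_{gel}-\eta)\mathbf 1_{\{T_{gel}\ge\eta\}}$. It is at most $1$, and it tends to $0$ a.s. by (3).

**Proof of (d).** The integrand is at most $(p+X_b)^2\le(p+X_b)X_b+p$. Apply (5) to the first term. For the second, $\mathbb E\int_0^{T_{gel}}p^n\,ds\to0$ by (3), (7) and dominated convergence.

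**Proof of (b).** Particles smaller than $b_0=1/(2\kappa)$ carry at most half of the mass. So $1\le2(p+X_{b_0})$, and $X_b\le2pX_b+2X_{b_0}X_b$. By (5) and the Cauchy–Schwarz inequality, for every $n$,
$$\mathbb E\int_0^\infty X^n_b\,ds\le2Lb^{-\alpha}+2L(2\kappa/b)^{\alpha/2}.\tag{11}$$
Markov's inequality gives (b).

**Proof of (a).** By (8), almost surely $p^n(t)\to g(t)$ for a.e. $t$. To make this convergence uniform, we first show that $g$ is continuous on $(T_{gel},\infty)$.

The largest particle absorbs the $j$-th at rate $K(y_1,y_j)/m\ge c\,p\,y_j^\alpha$, and this raises $p$ by $y_j/m$. Since $p$ is nondecreasing and at most $1$,
$$c\,\mathbb E\int_0^\infty p^n(s)\langle\nu^n_s,x^{1+\alpha}\rangle\,ds\le1.$$
By Fatou's lemma, $\int_0^\infty g(s)\langle\mu_s,x^{1+\alpha}\rangle\,ds<\infty$ a.s. Thus $s\mapsto\langle\mu_s,x^{1+\alpha}\rangle$ is locally integrable on $(T_{gel},\infty)$.

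For $x\le y$ we have $|\Delta\phi_b(x,y)|\le2x\mathbf 1_{\{x\le2b\}}\le2\phi_{2b}(x)$. So (1) gives $|Q^n_s(\phi_b)|\le4C\langle\mu^n_s,x^\alpha\phi_{2b}\rangle$. Let $n\to\infty$, using (2) and (4), and then let $b\to\infty$. Almost surely, for all rational $s<t$,
$$g(t)-g(s)\le4C\int_s^t\langle\mu_u,x^{1+\alpha}\rangle\,du.$$
Hence the monotone function $g$ has no jump in $(T_{gel},\infty)$.

Fix $\omega$ outside a null set, and let $\varepsilon>0$. By continuity and (7), there are times $t_0<\dots<t_r$ at which $p^n\to g$, with
$$T_{gel}<t_0<T_{gel}+\eta,\qquad g(t_{i+1})-g(t_i)<\varepsilon,\qquad 1-g(t_r)<\varepsilon.$$
Both $p^n$ and $g$ are nondecreasing and at most $1$, so
$$\sup_{t\ge t_0}|p^n(t)-g(t)|\le\varepsilon+\max_i|p^n(t_i)-g(t_i)|.$$
The supremum in (a) therefore tends to $0$ a.s., and bounded convergence gives (a). This completes the proof of the Theorem. ∎

## Appendix A. The mass is continuous at the gelation time

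This appendix is not needed for the Theorem. The strategy is adapted from Riordan and Warnke's proof of continuity for Achlioptas processes [RW]: mass in moderately large particles survives for a while, and mass in much larger ones gels too early to cause a jump.

**Proposition.** *Under (A) and (I), for any $a_n\to\infty$, the function $g$ is a.s. continuous on $[0,\infty)$. Under (A), $g$ is also continuous for every solution of (S) with initial mass $1$, and for every such solution of (F) with $0\le l(x)\le Cx^\alpha$.*

When $a_n=m_n$ we may therefore take $t_0=0$ in the last step of Section 5. Then (a) and (c) improve to $\mathbb E\sup_{t\ge0}|M^n_1(t)/m_n-g(t)|\to0$.

*Proof.* The mass $\rho=1-g=\sup_b\langle\mu_\cdot,\phi_b\rangle$ is lower semicontinuous and nonincreasing, hence right-continuous. By (6) and Fatou's lemma, with $B$ running over the integers,
$$Z:=\liminf_{B\to\infty}B^\alpha\int_0^\infty\langle\mu_s,x\mathbf 1_{\{x>B\}}\rangle^2ds<\infty\quad\text{a.s.}$$

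For $b,\lambda>0$, put $\psi(x)=(1-\phi_b(x)/x)e^{-\lambda x}$ and $H(s)=\langle\mu_s,x\psi\rangle$. The first factor of $\psi$ is nondecreasing, and $1-e^{-\lambda y}\le\min\{1,(\lambda y)^{1-\alpha}\}$. So, with $z=\lambda x$ and any $R\ge1$,
$$K(x,y)\big(\psi(x)-\psi(x+y)\big)\le C\lambda^{-\alpha}y\,(z^\alpha+z)\psi(x)\le2CR\lambda^{-\alpha}y\,\big(\psi(x)+e^{-R}\big).$$
For the last step, distinguish $z\le R$ from $z>R$. Summing over pairs gives $-Q^n_s(x\psi)\le2CR\lambda^{-\alpha}(\langle\mu^n_s,x\psi\rangle+e^{-R})$. By (2) and (4),
$$H(s)\le H(t)+2CR\lambda^{-\alpha}\int_s^t\big(H(u)+e^{-R}\big)\,du\qquad(s\le t).\tag{12}$$
This holds a.s. for all rational values of the parameters, and so for all values by continuity. Gronwall's lemma yields
$$H(s)\le e^{R/2}\langle\mu_t,x-\phi_b\rangle+e^{-R/2}\qquad\text{if }0\le t-s\le\lambda^\alpha/(4C).\tag{13}$$

Suppose $\delta=\rho(t-)-\rho(t)>0$ for some $t>0$, and fix $D>0$. Choose $R$, and then $b$, so that the right side of (13) is at most $e^{-D}\delta/4$. Take $\lambda=D/B$. For large $B$ and all $s\in[t-\lambda^\alpha/(4C),\,t)$, the continuity of $\langle\mu_s,\phi_b\rangle$ gives
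$$\langle\mu_s,x\mathbf 1_{\{x\le B\}}\rangle\le\langle\mu_s,\phi_b\rangle+e^DH(s)\le\rho(t)+\delta/2.$$
So $\langle\mu_s,x\mathbf 1_{\{x>B\}}\rangle\ge\delta/2$ on this interval, and $Z\ge\delta^2D^\alpha/(16C)$. Since $D$ is arbitrary, this contradicts $Z<\infty$.

For a solution of (S) or (F), it suffices to check (6) and (12). The equation extends to $\phi\in C_b([0,\infty))$ by dominated convergence. Testing with $\min(f,N)$ and letting $N\to\infty$ gives (6), by Fatou's lemma. Testing with $x\psi$ gives (12): the coagulation and Flory terms contribute at most $\rho(u)$ and $g(u)$ times the integrand there, and $\rho+g=1$. ∎

## Appendix B. A pointwise limit in (U) is not enough

Let $\theta(u)=ue^{-u}$ and
$$K(x,y)=xy\,\big[1+\theta(|x-1|\,|y-1|)\big],\qquad x^n_i=1+\tfrac1n,\qquad a_n=m_n=n+1.$$
Then (A) holds with $\alpha=1$, $c=1/2$, $C=1$, and (I) holds with $\mu_0=\delta_1$. For every fixed $x$, $K(x,y)/y\to l(x)=x$. So all hypotheses of [FL] hold if the limit is read pointwise.

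Take $\phi(x)=(3-2x)_+$. The only possible mass in the support of $\phi$ is $1+1/n$, so $w(s):=\langle\mu_s,\phi\rangle=\langle\mu_s,l\phi\rangle$. Since $-Q^n_s(\phi)\le2\langle\mu^n_s,x\phi\rangle\le3\langle\mu^n_s,\phi\rangle$, (4) and Gronwall's lemma give $w(s)\ge e^{-3s}$.

Formulas (7)–(10) were derived without (U). At a good point with $g(s)>0$ we have $(Y-1)/n\to g(s)$, and hence $K(1+\frac1n,Y)/Y\to1+\theta(g(s))$. So (10) gives
$$I_n\to-g(s)\,w(s)\,\big[1+\theta(g(s))\big].$$
For this $\phi$, the two sides of (F) therefore differ by $\int_0^tg(s)\,\theta(g(s))\,w(s)\,ds$. This is positive for every $t>T_{gel}$, and $T_{gel}<\infty$ by (7). Thus every limit $\mu$ almost surely fails to solve (F).

With $a_n=\gamma m_n$ the same computation applies on $(T_{gel},T_1)$, which is nonempty by Appendix A. So Point 3 also fails under the pointwise reading.
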